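# Pacing beats Proportional Fairness in nonclairvoyant polytope scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proportional Fairness (PF) is the standard algorithm for minimizing weighted completion time under packing constraints when job sizes are unknown. Its competitive ratio has been open since the problem was introduced in 2014, with best known bounds $2+10^{-5}$ and $4$. We prove that for uniform release dates it is exactly $3/2+\ln 4=2.8862\ldots$. We then show that PF is not optimal: an algorithm steered by pacing multipliers is $2.862$-competitive, even with arbitrary release dates. Finally, no deterministic nonclairvoyant algorithm is $5/2$-competitive.

## 1. Problem and results

In the *polytope scheduling problem* (PSP) of Im, Kulkarni and Munagala [3], job $j$ has weight $w_j>0$, size $p_j>0$ and release date $r_j\ge0$. The feasible rate vectors form a downward-closed, full-dimensional polytope $\mathcal P\subseteq\mathbb R^n_{\ge0}$.

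At time $t$ the scheduler chooses $y(t)\in\mathcal P$, supported on the set $A(t)$ of released, unfinished jobs. Job $j$ completes at the first time $C_j$ at which its progress $x_j(t)=\int_0^t y_j$ reaches $p_j$. The cost is $\sum_jw_jC_j$.

A *nonclairvoyant* algorithm learns of a job at its release, and learns its size only at its completion. Its competitive ratio is the supremum of its cost divided by the offline optimum OPT. Release dates are *uniform* if they are all $0$. PF chooses $y(t)$ to maximize the Eisenberg–Gale objective $\sum_{j\in A(t)}w_j\ln y_j$.

### Previous results

PF was shown to be $128$-competitive in [3] (with the constant as corrected; see [4]). Jäger, Lindermayr and Megow [4] improved this to $27$. In October 2026, Jäger, Lindermayr and Zondervan [5] improved it to $4$.

Motwani, Phillips and Torng [6] proved a lower bound of $2$ for all nonclairvoyant algorithms, including randomized ones. It was raised to $2+10^{-5}$ in [5]. With arbitrary release dates, the ratio of PF is at least $2.19$ [4].

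Unrelated machines with preemption and migration are a special case of PSP. With release dates, the best deterministic ratio there is $3$, both for nonclairvoyant algorithms [5] and for online algorithms that learn sizes at release [1].

### New results

Let $\rho=3/2+\ln4$.

**Theorem 1.** With uniform release dates, the competitive ratio of PF is exactly $\rho$. The lower bound holds even for equal weights. With arbitrary release dates, the ratio is at most $3$.

**Theorem 2.** For PSP with arbitrary release dates, there is a deterministic nonclairvoyant algorithm with competitive ratio at most
$$\frac32+\frac{121}{120}\Big(\ln2+\frac56\ln\frac{11}5\Big)<2.862<\rho .$$

**Theorem 3.** Every deterministic nonclairvoyant algorithm for PSP has competitive ratio greater than $5/2$, even with uniform release dates.

Theorem 2 also improves both bounds of $3$ for unrelated machines.

Some gaps remain. The optimal deterministic ratio is only located in $(2.5,\,2.862)$, and the ratio of PF with release dates in $[\rho,3]$. We do not improve the randomized lower bound. The algorithm of Theorem 2 is defined in continuous time, and we make no claim about its running time.

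### Method

The pacing in Theorem 2 is loosely inspired by the PACE dynamics of Gao, Kroer and Peysakhovich [2] for online Fisher markets. PACE works with the Eisenberg–Gale dual variables, which are prices per unit of utility. It averages dual information over time, and steers each buyer by one *pacing multiplier*: her budget divided by her time-averaged utility.

We treat jobs as buyers and progress as utility. In the analysis, a time average of the dual prices certifies near-optimality in hindsight. In the algorithm, a job's pacing multiplier determines how fast it spends. The convergence theorems of [2] need i.i.d. input, whereas our inequalities hold along every trajectory.

Comparing Eisenberg–Gale multipliers from different times goes back to [3]. The adversary in Theorem 3 builds on the classical device of fixing sizes as late as possible [6, 7]. All proofs are self-contained.

## 2. Averaging the prices

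Call a schedule *priced* if each $j\in A(t)$ has a rate $y_j(t)>0$ and a bounded *spending rate* $m_j(t)>0$ such that the prices $\beta_j=m_j/y_j$ satisfy
$$\sum_{j\in A(t)}w_j\beta_j(t)z_j\le\sum_{j\in A(t)}w_jm_j(t)\qquad\text{for all }z\in\mathcal P. \tag{1}$$
For PF, (1) with $m_j=1$ is the first-order optimality condition. Let $E_j(t)=\int_{r_j}^tm_j$ be the expenditure of job $j$.

**Lemma 4.** Let $\kappa\ge0$ be measurable, and let $Z>0$ satisfy $Z\ge\int_0^\infty\kappa(t)\,dt/t$. For a priced schedule and $\sigma>0$, put
$$a_j^\sigma(t)=x_j(t)\int_{r_j}^t\frac{\kappa(u/\sigma)}{\sigma}\,\beta_j(u)\,du .$$
Suppose $a_j^\sigma(C_j)\ge C_j+E_j(C_j)-6\sigma$ for every job $j$ and every $\sigma>0$ with $\sigma\ge Zr_j$. Then the schedule costs at most $6Z\cdot\mathrm{OPT}$.

*Proof.* Let $y^*$ be an optimal schedule, with completion times $C_j^*$. For every $t>0$,
$$\int_0^\infty\frac{\kappa(t/(Zs))}{Zs}\,ds=\frac1Z\int_0^\infty\frac{\kappa(u)}u\,du\le1 .$$
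Apply (1) with $z=y^*(s)$, multiply by $\kappa(t/(Zs))/(Zs)$, and integrate over $s$ and $t$. Since $x_j(C_j)=p_j$, this gives
$$\sum_jw_j\int_0^\infty\frac{y_j^*(s)}{p_j}\,a_j^{Zs}(C_j)\,ds\le\sum_jw_jE_j(C_j).$$
The function $y_j^*/p_j$ is a probability density on $[r_j,C_j^*]$. So the left side is at least $\sum_jw_j\big(C_j+E_j(C_j)-6ZC_j^*\big)$. The expenditures cancel. ∎

To verify the hypothesis, fix $j$ and $\sigma$, and drop the index $j$. Measure time, progress, expenditure and $a$ in units of $\sigma$. This leaves $y,m,\beta$ unchanged, and all our spending rules are invariant under it. So it suffices to prove, for $r\le1/Z$, that
$$a(C)\ge C+E(C)-6,\qquad\text{where }a(t)=x(t)\int_r^t\kappa\beta . \tag{2}$$

We use three tools. First, Cauchy–Schwarz gives
$$a(t)\ge\Big(\int_r^t\sqrt{\kappa m}\Big)^2. \tag{3}$$
Second, put $\eta=y/x$. For a locally Lipschitz function $L$, almost everywhere,
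$$\Big(\frac{a-L}{x}\Big)'=\frac1x\Big(\eta L+\frac{\kappa m}{\eta}-L'\Big). \tag{4}$$
Thus the inequality $a\ge L$ persists as long as $\eta L+\kappa m/\eta\ge L'$. Third, convexity and tangency at $u=4$ give
$$u^4/128\ge2u-6\qquad\text{for all }u. \tag{5}$$

## 3. Upper bounds for PF

For PF, $m=1$ and $E(t)=t-r$. We take $\kappa=(F')^2$ for an increasing, piecewise smooth function $F$. By (3), inequality (2) follows from
$$\varphi(C,r):=(F(C)-F(r))^2-2C+r+6\ge0 .$$

**Uniform release dates.** Let
$$F(t)=\begin{cases}t^2/\sqrt{128},&t\le4,\\ \sqrt{2t-6},&t\ge4.\end{cases} \tag{6}$$
Then $\varphi(C,0)\ge0$ by (5). We may take
$$Z=\int_0^4\frac t{32}\,dt+\int_4^\infty\frac{dt}{t(2t-6)}=\frac14+\frac{\ln4}6 .$$
So PF is $\rho$-competitive.

**Arbitrary release dates.** Keep $F$ on $[0,4]$. For $t\ge4$, set
$$F(t)=\max\big\{\sqrt{2t-6},\ F(2)+\sqrt{2t-8}\big\}.$$
The two branches cross at $t=481/64$, and
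$$\int_0^\infty\frac{\kappa(t)}t\,dt=\frac14+\frac16\ln\frac{1156}{481}+\frac18\ln\frac{481}{225}<0.492 .$$
Take $Z=1/2$, so that $r\le2$.

For $C\ge4$, the definition of $F$ gives $\varphi(C,0)\ge0$ and $\varphi(C,2)\ge0$. Moreover,
$$\partial_r^2\varphi=-\frac{4F(C)}{\sqrt{128}}+\frac{12r^2}{128}\le-\frac12+\frac38<0 .$$
Hence $\varphi(C,r)\ge0$ for all $r\in[0,2]$.

For $r\le C\le4$ we have $\partial_C\varphi\le C^3/32-2\le0$, so $\varphi(C,r)\ge\varphi(4,r)\ge0$. Thus PF is $3$-competitive.

## 4. The paced algorithm: proof of Theorem 2

### 4.1 Definition

Each active job specifies its spending rate $m$ as a function of the rate $y$ that it is offered.

- **Warm-up.** During $[r,5r/3)$, the job uses $m=5/2$. So $E(t)=t$ at the end of the warm-up.
- **Pacing.** Afterwards, let $b=E(t)/x(t)$. This is the multiplier of [2], with time-averaged spending in place of the budget. Put $\mu=E(t)/t$ and $\omega=\mu^2by$. The job uses
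$$\frac1m=\max\Big\{\frac56,\ \frac{4\mu^2(\omega-1)}{\omega^2}\Big\}. \tag{7}$$

During pacing, the price $\beta(y)=m/y$ satisfies
$$\frac1{\beta(y)}=\max\Big\{\frac{5y}6,\ \frac4b\Big(1-\frac1{\mu^2by}\Big)\Big\}.$$
So in both stages $\beta$ is continuous and strictly decreasing in $y$, and is a constant multiple of $1/y$ near $0$.

The algorithm chooses the vector $y\in\mathcal P$, supported on $A(t)$, that maximizes
$$\sum_{j\in A(t)}w_j\int_1^{y_j}\beta_j(z)\,dz .$$
The objective is strictly concave, and its maximizer is positive on $A(t)$. The first-order condition is (1), so the schedule is priced.

**Initialization.** Jobs released at time $0$ have no warm-up. Until the first completion or positive release date, run them at the PF rates with $m=\mu_0:=(4/3)^{1/3}$. This agrees with the rule above. Indeed $\mu=\mu_0$ and $\omega=4/3$, so (7) returns $m=\mu_0$. Since all spending rates are equal, the PF rates satisfy (1).

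**Bounds.** Since $4(\omega-1)\le\omega^2$, rule (7) gives $\min\{6/5,\mu^{-2}\}\le m\le6/5$. In particular, $E'>1$ whenever $E<t$. Pacing starts with $\mu\in\{1,\mu_0\}$. Therefore, throughout pacing,
$$1\le\mu\le\tfrac65,\qquad \tfrac{25}{36}\le m\le\tfrac65 . \tag{8}$$

**The schedule is well defined.** Consider an interval after the initialization that contains no release, completion or end of a warm-up. The price functions depend only on the *state*, which consists of $t$ and the positive numbers $x_j,E_j$ of the pacing jobs.

Applying (1) to points on the coordinate axes bounds all active rates away from $0$. On compact sets, each $\beta_j$ is Lipschitz in the state, and its slope in $y_j$ is bounded above by a negative constant. Adding the first-order conditions at two nearby states $\xi,\tilde\xi$ therefore gives
$$\|y-\tilde y\|^2\le \mathrm{const}\cdot\|y-\tilde y\|\,\|\xi-\tilde\xi\| .$$
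So $y$ and $m$ are locally Lipschitz in the state, and the system $x'=y$, $E'=m$ has a unique solution. By (1) and (8) the rates stay uniformly positive, so every job finishes.

### 4.2 Analysis

Put $\lambda=121/120$ and $g(t)=2t-6+\frac15(t-6)_+$. Use the kernel
$$\kappa(t)=\begin{cases}t^2/32,&t\le4,\\ \lambda/g(t),&t>4,\end{cases}$$
and
$$Z=\int_0^\infty\frac{\kappa(t)}t\,dt=\frac14+\lambda\Big(\frac{\ln2}6+\frac5{36}\ln\frac{11}5\Big)=0.4769\ldots$$
Then $6Z$ is the constant in Theorem 2. As $r\le1/Z$, the warm-up ends at $T=5r/3<4$.

Write $D(t)=t+E(t)-6$. We show that $a(t)\ge D(t)$ for all $t\in[r,C]$, which gives (2). During pacing we use the identity $\omega=\mu^3t\eta$.

**Step 1: $r\le t\le T$, when $r>0$.** By (3),
$$a(t)\ge L(t):=\tfrac5{256}(t^2-r^2)^2 .$$
Here $D(t)=t+\frac52(t-r)-6$. Consider the formulas for $L$ and $D$ on all of $[r,T]$. By (5),
$$L(T)=T^4/125\ge T^4/128\ge2T-6=D(T).$$
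Also $L'\le T^3/20<7/2=D'$ on $[r,T]$. Hence $L\ge D$ on this interval.

**Step 2: $T\le t\le4$.** Take $L=E^4/128$. If $r>0$, Step 1 gives $a(T)\ge L(T)$. If $r=0$, then $(a-L)/x\to0$ as $t\downarrow0$, because $x$ and $E$ are initially linear.

By (4), it suffices to check
$$\frac{\eta E^4}{128}+\frac{t^2m}{32\eta}\ge\frac{E^3m}{32}.$$
After multiplication by $32\eta/(t^2m)$, this reads $\omega^2/(4\mu^2m)+1\ge\omega$, which holds by (7). Thus, by (5) and (8),
$$a\ge E^4/128\ge2E-6\ge D .$$

**Step 3: $t\ge4$.** Take $L=\max\{D,g\}$. Since $E(4)\ge4$, we have $L(4)=D(4)\le a(4)$. By (4), it suffices to show that almost everywhere
$$\eta L+\frac{\lambda m}{\eta g}\ge L'. \tag{9}$$

*Case A: $D\ge g$.* Almost everywhere on this set, $L'=D'=1+m$. By the AM–GM inequality, (9) holds if
$$\frac{\lambda D}g\ge\frac{(1+m)^2}{4m}. \tag{10}$$
For $m\in[5/6,6/5]$ the right side is at most $\lambda$, so (10) holds.

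Now suppose $m<5/6$. Then (7) gives $\mu^2\cdot4(\omega-1)/\omega^2>6/5$. This implies $\mu>1.09$. By (8) it also implies $4(\omega-1)/\omega^2>5/6$, and hence $\omega>1.4$.

- If $t\le7$, then $g\le1.2t$ and
$$D-g=(\mu-1)t-\tfrac15(t-6)_+\ge0.09t-t/35\ge0.06t .$$
So $D/g\ge1.05$. By (8), the right side of (10) is at most $3721/3600<1.05$. Thus (10) holds.
- If $t\ge7$, then
$$v:=\eta D=\frac{\omega(\mu+1-6/t)}{\mu^3}\ge1.4\Big(\frac1{1.2^2}+\frac1{7\cdot1.2^3}\Big)>1 .$$
The left side of (9) is at least $v+m/v$. This is at least $1+m$, because $(v-1)(v-m)\ge0$.

*Case B: $D<g$.* Since $E\ge t$, we must have $t>6$, so $L'=11/5$. The case assumption says that $\mu-1<\frac15(1-6/t)$. Therefore
$$g/t=1+\tfrac65(1-6/t)\ge6\mu-5 .$$
Put $v=\eta g$. We need $v+\lambda m/v\ge11/5$. If $m=6/5$, this follows from AM–GM, since $2\sqrt{6\lambda/5}=11/5$.

Otherwise $\omega>1$ and $m=\omega^2/(4\mu^2(\omega-1))$. Put $d=g/(t\mu^2)$, so that $v=d\omega/\mu$. Then
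$$\mu\Big(v+\frac mv\Big)=d+\frac1{4d}+d(\omega-1)+\frac1{4d(\omega-1)}\ge d+\frac1{4d}+1\ge\frac94+\frac34(d-1).$$
The last step uses the tangent at $d=1$.

On $[1,6/5]$ the function $(6\mu-5)/\mu^2$ is concave. Checking the two endpoints gives
$$d\ge\frac{6\mu-5}{\mu^2}\ge1+2.6(\mu-1).$$
Hence $\mu(v+m/v)\ge2.25+1.95(\mu-1)\ge2.2\mu$, where the last inequality uses $\mu\le6/5$. This proves (9), and with it Theorem 2. ∎

**Remark.** The warm-up alone gives ratio $\rho$ with arbitrary release dates. That is, run PF with weight $\frac52w_j$ during $[r_j,5r_j/3)$ and weight $w_j$ afterwards. Use the kernel and the value of $Z$ that go with (6); again $T<4$. Step 1 covers $C\le T$. For $C\ge T$ we have $E(C)=C$, and (3) gives
$$\sqrt{a(C)}\ge T^2/\sqrt{125}+F(C)-F(T)\ge F(C).$$
This variant solves at most $3n$ Eisenberg–Gale programs.

## 5. Lower bounds

Both constructions have uniform release dates. They consist of $N$ *groups* of jobs that share time. Given a downward-closed polytope $Q$ for one group, let
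$$\mathcal P_N(Q)=\Big\{(\theta_1z^1,\dots,\theta_Nz^N):\ z^c\in Q,\ \theta_c\ge0,\ \sum_c\theta_c\le1\Big\}.$$
This is a downward-closed polytope.

Suppose each group has total weight at most $1$, and the size vector of group $c$ lies in $c^{-2}Q$. Running the groups in the order $N,\dots,1$ shows that
$$\mathrm{OPT}\le\sum_{c=1}^N\sum_{i=c}^Ni^{-2}=\sum_{i=1}^N\frac1i\le1+\ln N. \tag{11}$$

Let $W(t)$ be the weight left unfinished by the algorithm at time $t$. Its cost is $\int_0^\infty W(t)\,dt$.

### 5.1 PF has ratio at least $\rho$

Fix $0<p_1\le\dots\le p_n$, and let
$$Q=\Big\{z\ge0:\ \sum_{j\ge i}z_j\le\sum_{j\ge i}p_j\ \text{ for } i=1,\dots,n\Big\}.$$
Job $j$ of group $c$ has weight $1/n$ and size $p_j/c^2$. Since $p\in Q$, the bound (11) applies. Define
$$S(\xi)=\frac1n\sum_{j:\,p_j>\xi}p_j,\qquad V(\xi)=\int_0^\xi\frac{d\zeta}{S(\zeta)},\qquad \Gamma=\frac1n\sum_j\sqrt{V(p_j)} .$$

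**Claim.** The competitive ratio of PF is at least $2\Gamma^2$.

*Proof.* The logarithmic objective separates into terms for $\theta$ and terms for each $z^c$. So PF sets $\theta_c=q_c/W$, where $q_c$ is the unfinished weight of group $c$, and runs PF on $Q$ within each group.

Suppose the unfinished jobs of a group are $i,\dots,n$. Giving each of them the average of $p_i,\dots,p_n$ as its rate is feasible in $Q$, because later suffixes have averages at least as large. It is optimal by the $i$-th constraint and AM–GM.

By induction, the unfinished jobs of group $c$ therefore form a suffix and have a common progress $x$. Each has rate $S(c^2x)/W$.

Change time by $dv=dt/W$. Job $j$ of group $c$ then finishes at $v=V(p_j)/c^2$. So for $v\ge V(p_n)/N^2$,
$$W=\frac1n\sum_j\#\big\{c\le N:\ c<\sqrt{V(p_j)/v}\big\}\ge\frac{\Gamma}{\sqrt v}-1 .$$
As $N\to\infty$, the cost of PF is thus
$$\int W^2\,dv\ge\int_{V(p_n)/N^2}^{\Gamma^2}\Big(\frac\Gamma{\sqrt v}-1\Big)^2dv=2\Gamma^2\ln N-O(1).$$
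Comparing with (11) proves the claim. ∎

It remains to choose the sizes. Let
$$H(\xi)=\frac1{4\xi(\xi^2+3)}.$$
Let $X$ be a random variable on $[1,\infty)$ with density $-H'(\xi)/(q\xi)$, where $q$ is the normalizing constant. Integration by parts gives
$$q=\frac1{16}-\int_1^\infty\frac{H(\xi)}{\xi^2}\,d\xi=\frac1{16}-\Big(\frac1{24}-\frac{\ln4}{72}\Big)=\frac\rho{72},$$
$$q\,\mathbb E[X^2]=\frac1{16}+\int_1^\infty H(\xi)\,d\xi=\frac1{16}+\frac{\ln4}{24}=\frac\rho{24}.$$
So $\mathbb E[X^2]=3$. The analogues of $S$ and $V$ for $X$ are
$$S_X(\xi)=\mathbb E[X\mathbf 1_{X>\xi}]=\frac{H(\max\{\xi,1\})}q,\qquad V_X(\xi)=q(\xi^2+3)^2\quad\text{for }\xi\ge1.$$
Hence $\mathbb E\sqrt{V_X(X)}=6\sqrt q$.

To discretize, write $X=G(U)$, where $G$ is the quantile function, $G(0)=1$, and $U$ is uniform on $(0,1)$. Put
$$p_j=\lfloor nG((j-1)/n)\rfloor/n,\qquad X_n=p_{\lceil nU\rceil}.$$
Then $1\le X_n\le X$, and $X_n\to X$ almost surely. Since $X_n\le X$, we have $S\le S_X$, and so $\Gamma\ge\mathbb E\sqrt{V_X(X_n)}$. Fatou's lemma gives
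$$\liminf_{n\to\infty}2\Gamma^2\ge72q=\rho .$$
Together with Section 3, this proves Theorem 1. ∎

### 5.2 All deterministic algorithms: proof of Theorem 3

**The group.** Fix $K$. A group consists of blocks $k=1,\dots,K$. Block $k$ has $k$ jobs, each of weight
$$\alpha_k=\frac{432}{(k+7)(k+8)(k+9)(k+10)}.$$
The polytope $Q$ bounds each job's rate by $1$, and the total rate of block $k$ by $10k/(k+9)$.

Telescoping gives $\sum_{k\ge l}\alpha_k=144/((l+7)(l+8)(l+9))$. Hence
$$\sum_{k\ge1}\alpha_k=\tfrac15,\qquad\sum_{k\ge1}k\alpha_k=1. \tag{12}$$
In particular, a group weighs at most $1$. Put $\Delta_k=k/(k+9)$.

The *work* of group $c$ up to time $t$ is $\int_0^t\min\{\theta\ge0:y^c(u)\in\theta Q\}\,du$, where $y^c$ is the group's rate vector. The total work of all groups is at most $t$. By convexity, a group with work $\tau$ has its progress vector in $\tau Q$.

**The adversary.** No job of a group finishes until the group is *triggered*. For $i=1,\dots,N$, let $\ell_i=0.9/i^2$. The $i$-th untriggered group whose work reaches $\ell_i$ is triggered at that moment, and receives *index* $i$. Ties are ordered arbitrarily.

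When a group receives index $i$, put $\sigma=i^{-2}$ and fix its sizes as follows.

- In each block $k$, choose a job of least progress, called the *survivor*. Its remaining size is $\sigma\Delta_k$.
- Every other job has remaining size $\sigma/N$.

Every size exceeds the job's current progress. So the resulting fixed instance is consistent with everything the algorithm has observed.

By downward induction on $i$, at most $i$ groups reach $\ell_i$ untriggered. So a group that is never triggered always has work below $0.9$. In that case we give its jobs size $1$, and the algorithm has infinite cost. We may therefore assume that every index is used exactly once.

**The optimum.** At the trigger, block $k$ has total progress at most $9k\sigma/(k+9)$. Its survivor therefore has progress at most $\sigma(1-\Delta_k)$, and size at most $\sigma$. Adding the survivor's remaining size brings the block total to at most $10k\sigma/(k+9)$.

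The other remaining sizes form a vector in $(K\sigma/N)Q$. So the size vector lies in $(1+K/N)\sigma Q$, and (11) gives
$$\mathrm{OPT}\le(1+K/N)(1+\ln N). \tag{13}$$

**The algorithm's cost.** Fix a time $t$. Let $n_0$ be the number of untriggered groups. For $k\ge1$, let $n_k$ be the number of groups that are untriggered or have an unfinished survivor in block $k$. Put
$$\alpha_0=\sum_{k=1}^K(k-1)\alpha_k,\qquad\delta_0=\frac95,\qquad\delta_k=\Delta_k-\Delta_{k-1}=\frac9{(k+8)(k+9)}\quad(k\ge1).$$
Then $W(t)\ge\sum_{k=0}^K\alpha_kn_k$. Also $\sum_{k=0}^K\alpha_k\le1$ and $\sum_{k=0}^K\delta_k\le3$.

We bound the work done so far, using $\sum_{i=l}^Ni^{-2}\ge1/l-1/N$.

*Work done on groups while untriggered.* This is at least
$$\delta_0\Big(\frac1{n_0+2}-\frac1N\Big).$$
The bound is trivial if $n_0=N$. Otherwise let $i_0\le n_0+1$ be the smallest index used so far. Then $i_0$ groups have reached $\ell_{i_0}$ untriggered. One of them has index $i_0$, and the others are still untriggered. Together they account for work at least $0.9/i_0$. The other $N-n_0-1$ triggered groups have distinct indices, so they account for at least $0.9\sum_{i=n_0+2}^Ni^{-2}$. Adding the two amounts gives the bound.

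*Work done after triggers.* If the group of index $i$ has finished its survivor in block $k$, it has received work at least $\Delta_k/i^2$ since its trigger. As $\Delta_k=\delta_1+\dots+\delta_k$, its work since the trigger is at least $i^{-2}\sum\delta_k$, where the sum runs over its finished survivors.

For each $k$, there are $N-n_k$ groups whose survivor in block $k$ is finished, and they have distinct indices. So the total work after triggers is at least
$$\sum_{k=1}^K\delta_k\sum_{i=n_k+1}^Ni^{-2}\ge\sum_{k=1}^K\delta_k\Big(\frac1{n_k+2}-\frac1N\Big).$$

The total work is at most $t$. By Cauchy–Schwarz,
$$\Big(t+\frac3N\Big)\big(W(t)+2\big)\ge\Big(\sum_{k=0}^K\frac{\delta_k}{n_k+2}\Big)\Big(\sum_{k=0}^K\alpha_k(n_k+2)\Big)\ge\Gamma_K^2,$$
where $\Gamma_K=\sum_{k=0}^K\sqrt{\alpha_k\delta_k}$. Integrating the resulting bound on $W(t)$ over $[0,1]$ shows that the algorithm's cost is at least $\Gamma_K^2\ln(1+N/3)-2$. By (13), letting $N\to\infty$, its competitive ratio is at least $\Gamma_K^2$.

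**The constant.** As $K\to\infty$, (12) gives $\alpha_0\to4/5$, so $\sqrt{\alpha_0\delta_0}\to6/5$. For $k\ge1$,
$$\sqrt{\alpha_k\delta_k}\ge\frac{36\sqrt3}{(k+8)(k+8.5)(k+9)}\ge18\sqrt3\cdot\frac{360}{361}\Big(\frac1{(k+8)^2}-\frac1{(k+9)^2}\Big).$$
The first step is AM–GM. The second uses $(k+8)(k+9)/(k+8.5)^2\ge360/361$. Summing over $k$,
$$\lim_{K\to\infty}\Gamma_K\ge\frac65+\frac{2\sqrt3}9\cdot\frac{360}{361}>1.583 .$$
Since $1.583^2>5/2$, Theorem 3 follows. ∎

## References

1. M. Bienkowski, A. Kraska, H.-H. Liu. Traveling repairperson, unrelated machines, and other stories about average completion times. ICALP 2021.
2. Y. Gao, C. Kroer, A. Peysakhovich. Online market equilibrium with application to fair division. arXiv:2103.12936, 2021.
3. S. Im, J. Kulkarni, K. Munagala. Competitive algorithms from competitive equilibria: non-clairvoyant scheduling under polyhedral constraints. *J. ACM* 65(1), 2018. arXiv:1404.1097.
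4. S. Jäger, A. Lindermayr, N. Megow. The power of proportional fairness for nonclairvoyant polytope scheduling. *SIAM J. Comput.*, 2026. arXiv:2408.14310.
5. S. Jäger, A. Lindermayr, B. Zondervan. Single-machine guarantees on unrelated machines and beyond: proportional fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545, 2026.
6. R. Motwani, S. Phillips, E. Torng. Non-clairvoyant scheduling. *Theoret. Comput. Sci.* 130(1), 1994.
7. D. Shmoys, J. Wein, D. Williamson. Scheduling parallel machines on-line. *SIAM J. Comput.* 24(6), 1995.
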